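\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\smd}{\underline{\operatorname{mod}}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Se}{\mathbb S}\newcommand{\Z}{\mathbb Z}
\newcommand{\pt}[2]{\bigskip\noindent\textbf{#1\quad #2}\par\nopagebreak\smallskip}
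\newcommand{\spt}[1]{\medskip\noindent\textbf{#1}\quad}
\newcommand{\Pf}{\smallskip\noindent\textbf{Proof}.\ }
\newcommand{\eop}{\hfill$\Box$\par}

\begin{document}

\title{\bf A Morita theorem for repetitive equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ and $S$ be artin algebras. We give a necessary and sufficient condition for the stable categories of the repetitive algebras $\widehat R$ and $\widehat S$ to be triangle equivalent, and show that the trivial extensions are then stably equivalent. Every complete hereditary cotorsion pair in $\md R$ induces such an equivalence. An arbitrary Wakamatsu-tilting module need not induce one, which answers a question of Wei.
\end{abstract}

\section{\large Introduction}

Tilting theory compares an algebra with the endomorphism algebra of a suitable module. For classical tilting modules the comparison is the theorem of Brenner and Butler \cite{BB}, which Happel \cite{Ha} explained by an equivalence of derived categories. Rickard's Morita theorem \cite{R1} then gave a necessary and sufficient condition for two algebras to be derived equivalent. Rickard also proved that derived equivalent finite dimensional algebras have stably equivalent trivial extensions \cite{R2}.

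Wakamatsu-tilting modules \cite{W1} may have infinite projective dimension, and they call for a larger category. The \emph{repetitive category} $\cT(R)$ of an artin algebra $R$ is the stable module category of its repetitive algebra $\widehat R$. It contains the bounded derived category of $R$, with equality exactly when $R$ has finite global dimension \cite{Ha}. Two algebras are \emph{repetitive equivalent} if their repetitive categories are equivalent.

Building on Wakamatsu's work on trivial extensions \cite{W2}, Wei \cite{We2} proved that $R$ and $\End(T_R)$ are repetitive equivalent whenever $T$ is a \emph{good} Wakamatsu-tilting module. This hypothesis asks for two complete hereditary cotorsion pairs, one over each algebra, which are matched by $T$. Chen and Wei \cite{CW} showed that the equivalences of \cite{W2,We2} are triangle equivalences. These results give a sufficient condition for repetitive equivalence. With a view to a Morita theory, Wei asked in \cite[Section 3]{We1} whether every Wakamatsu-tilting complex, and so every Wakamatsu-tilting module, induces a repetitive equivalence.

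In this paper we prove a Morita theorem for repetitive categories and answer Wei's question. Regard $\widehat R$-modules as graded modules over $R\ltimes DR$, with $DR$ in degree $1$. Let $\cT_{\le a}\subseteq\cT(R)$ be given by the modules vanishing in degrees greater than $a$. Let $\Sigma$ be the suspension and $\Se$ the Serre functor of $\cT(R)$. We call a subcategory $\cV$ of $\cT(R)$ a \emph{repetitive tilting class} if
\begin{itemize}
\item[(V1)] $\cV$ is covariantly finite and closed under extensions, summands and $\Sigma$;
\item[(V2)] $\Se\cV\subseteq\cV$;
\item[(V3)] $\cT_{\le a}\subseteq\cV\subseteq\cT_{\le b}$ for some integers $a\le b$.
\end{itemize}
Its \emph{core} consists of the objects $X\in\cV$ with $\Hom(X,\Sigma\cV)=0$. We will see that the core is always of the form $\add T$ for one object $T$.

\medskip
\noindent\textbf{Main Theorem}\quad{\it For artin algebras $R$ and $S$ the following are equivalent.
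\begin{itemize}
\item[$(1)$] There is a triangle equivalence $F:\cT(R)\to\cT(S)$.
\item[$(2)$] There is a repetitive tilting class $\cV$ in $\cT(R)$ with core $\add T$ such that $S\simeq\End(T)$.
\end{itemize}
Given $(2)$, one can choose $F$ with $FT\simeq S$ and $F\cV=\cT_{\le0}(S)$. These conditions imply that the stable module categories of $R\ltimes DR$ and $S\ltimes DS$ are triangle equivalent. If $R$ and $S$ have no simple blocks, then $(1)$ and $(2)$ are also equivalent to
\begin{itemize}
\item[$(3)$] $\cT(R)$ and $\cT(S)$ are equivalent as categories.
\end{itemize}}

The restriction on blocks is necessary, as one sees from a field $k$ and $k\times k$. The next result locates the good Wakamatsu-tilting modules within this theory.

\medskip
\noindent\textbf{Theorem}\quad{\it For $T\in\md R$ and $S=\End(T_R)$ the following are equivalent.
\begin{itemize}
\item[$(1)$] $T$ is a good Wakamatsu-tilting module.
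\item[$(2)$] $\add T=\cB\cap\cA$ for a complete hereditary cotorsion pair $(\cB,\cA)$ in $\md R$.
\item[$(3)$] There is a triangle equivalence $F:\cT(R)\to\cT(S)$ with $FT\simeq S$ which sends each simple $R$-module to a module generated in degree $0$.
\end{itemize}
Every complete hereditary cotorsion pair occurs in $(2)$ for some $T$, and $F$ can be chosen to restrict to $\Hom_R(T,-)$ on $\cA$.}

\medskip
Thus the hypotheses on $\md S$ in \cite{We2,CW} are automatic. For one particular choice of $\cA$, the class ${}_T\cX$ of \cite{We2}, the existence of a repetitive equivalence is already stated in the introduction of \cite{We1}. A related converse is the Proposition in the introduction of \cite{We2}. We do not know whether the condition on simple modules in $(3)$ can be omitted when $T$ is assumed to be Wakamatsu-tilting.

The remaining cotorsion pair cannot be dispensed with.

\medskip
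\noindent\textbf{Proposition}\quad{\it Over every field there are a finite dimensional algebra $R$ and a Wakamatsu-tilting $R$-module $T$ such that $R$ and $S=\End(T_R)$ are not repetitive equivalent, and $R\ltimes DR$ and $S\ltimes DS$ are not stably equivalent.}

\medskip
Wakamatsu-tilting modules which are not good can also be obtained from the theorem of Mifune and Tanigawa \cite{MT}: take a semidualizing module over a commutative artinian local ring which is neither free nor injective. In those examples, however, $S\simeq R$.

Section 2 collects the background. In Section 3 we study repetitive tilting classes and their relation to cotorsion pairs. Section 4 proves the two theorems, and Section 5 contains the examples. The proofs do not use the equivalences of \cite{W2,We2,CW}. We recover the category of $\widehat S$-modules from filtered modules instead. The use of filtered objects is inspired by the realization functor of \cite{BBD} and by the reconstruction problem of Rickard and Rouquier \cite{RR}. The passage between t-structures and co-t-structures in Section 3 is modelled on silting theory, see \cite{KY}.

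\medskip
\noindent\textbf{Conventions}\quad Algebras are artin algebras, modules are finitely generated right modules, and $D$ is the usual duality. The composite of $f:X\to Y$ and $g:Y\to Z$ is $gf$. Subcategories are full and closed under isomorphisms.

\section{\large Wakamatsu-tilting modules and repetitive categories}

\pt{2.1}{Wakamatsu-tilting modules and cotorsion pairs}

An $R$-module $T$ is \emph{Wakamatsu-tilting} if $\Ext^i_R(T,T)=0$ for $i>0$ and there is a $\Hom_R(-,T)$-exact exact sequence $0\to R\to T^0\to T^1\to\cdots$ with all $T^i\in\add T$.

A \emph{cotorsion pair} $(\cB,\cA)$ in $\md R$ is a pair of subcategories such that $\cB$ is the left $\Ext^1$-orthogonal of $\cA$, and $\cA$ is the right $\Ext^1$-orthogonal of $\cB$. It is \emph{hereditary} if $\cA$ is coresolving, that is, contains the injectives and is closed under extensions, summands and cokernels of monomorphisms. In this case $\Ext^i_R(\cB,\cA)=0$ for all $i>0$. It is \emph{complete} if each module $X$ has exact sequences $0\to X\to A\to B\to0$ and $0\to A'\to B'\to X\to0$ with $A,A'\in\cA$ and $B,B'\in\cB$. We use two known results.
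\begin{itemize}
\item[(a)] The right halves of the complete hereditary cotorsion pairs are exactly the covariantly finite coresolving subcategories of $\md R$ \cite[Sections 1 and 3]{AR}.
\item[(b)] Every covariantly finite coresolving subcategory of $\md R$ is contravariantly finite (\cite[Corollary 2.6]{KS} and duality).
\end{itemize}

Following \cite{We2}, a Wakamatsu-tilting module $T$ with $S=\End(T_R)$ is \emph{good} if there are complete hereditary cotorsion pairs $(\cB,\cA)$ in $\md R$ and $(\cG,\cK)$ in $\md S$ such that the adjoint functors restrict to mutually inverse equivalences
$$\Hom_R(T,-):\cA\rightleftarrows\cG:-\otimes_ST,\qquad
-\otimes_RDT:\cB\rightleftarrows\cK:\Hom_S(DT,-).$$
Then $\cB\cap\cA=\add T$ by \cite[Proposition 3.2.2]{We2}.

\pt{2.2}{Triangulated categories}

\spt{2.2.1} For classes $\cX,\cY$ of objects, $\cX*\cY$ consists of the objects $Z$ having a triangle $X\to Z\to Y\to\Sigma X$ with $X\in\cX$ and $Y\in\cY$. This operation is associative. We write $\cX^\perp$ and ${}^\perp\cX$ for the $\Hom$-orthogonals. We use the following results.
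\begin{itemize}
\item[(c)] Let $\cX$ be closed under extensions and summands in a Krull--Schmidt triangulated category $\cT$. If $\cX$ is contravariantly finite, then $\cT=\cX*\cX^\perp$. If $\cX$ is covariantly finite, then $\cT={}^\perp\cX*\cX$ \cite[Proposition 2.3]{IY}.
\item[(d)] If $\cX$ and $\cY$ are contravariantly finite additive subcategories of a triangulated category, then so is $\cX*\cY$ (\cite{Ch}, applied to the opposite category).
\item[(e)] Consider an additive functor from a Frobenius abelian category to a triangulated category which kills the projectives. If it takes short exact sequences to triangles with natural connecting morphisms, then it induces a triangle functor on the stable category \cite[Lemma 2.3]{CW}.
\end{itemize}
The heart of a t-structure is abelian. Its short exact sequences correspond to the triangles with three terms in the heart, with natural connecting morphisms, and $\Ext^1(X,Y)=\Hom(X,\Sigma Y)$ in the heart \cite{BBD}. The next lemma comes from \cite[1.3.13--14]{BBD}.

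\spt{2.2.2}\textbf{Lemma}\quad{\it Let $\cC\ni0$ be a class of objects of a triangulated category with $\Hom(\cC,\Sigma^m\cC)=0$ for $m<0$. Assume that the cone of each morphism between objects of $\cC$ lies in $\Sigma\cC*\cC$. Then the extension closure $\cE$ of $\cC$ is the heart of a t-structure on the triangulated subcategory generated by $\cC$.}

\Pf For $m<m'$ we have $\Sigma^m\cC*\Sigma^{m'}\cC\subseteq\Sigma^{m'}\cC*\Sigma^m\cC$. This is the assumption on cones if $m'=m+1$, and otherwise the triangles split. Hence each iterated extension of shifts of objects of $\cC$ can be reordered so that the exponents weakly decrease. Therefore the extension closures $\cD^{\le0}$ of $\bigcup_{m\ge0}\Sigma^m\cC$ and $\cD^{\ge0}$ of $\bigcup_{m\le0}\Sigma^m\cC$ form a t-structure, and $\cD^{\le0}=\Sigma\cD^{\le0}*\cE$. The heart contains $\cE$, and equals it by the uniqueness of truncations.\eop

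\pt{2.3}{Repetitive categories}

\spt{2.3.1} We recall some facts from \cite{Ha}. Put $\Lambda=R\ltimes DR$, with $R$ in degree $0$ and $DR$ in degree $1$. The category $\md\widehat R$ is the Frobenius category $\md^{\Z}\Lambda$ of graded modules, and $\cT=\cT(R)=\smd^{\Z}\Lambda$, with $\Sigma=\Omega^{-1}$. An indecomposable projective occupies two consecutive degrees. Its top lies in the lower degree, its socle lies in the upper degree, and its upper component is an injective $R$-module.

Define $\nu$ by $(\nu M)_i=M_{i+1}$. This is the Nakayama functor. The Auslander--Reiten translate is $\tau=\nu\Omega^2$, and $\Se=\nu\Omega$ is a Serre functor:
$$\Hom_\cT(Y,\Se X)\simeq D\Hom_\cT(X,Y)\quad\text{naturally in $X$ and $Y$.}$$
Placing $R$-modules in degree $0$ makes $\md R$ a full subcategory of $\cT$, and $\Ext_R^1(X,Y)=\Hom_\cT(X,\Sigma Y)$. We have $\Se R=DR$.

\spt{2.3.2} Let $\cT_{\le a}$ (resp.\ $\cT_{\ge a}$) consist of the objects isomorphic to a module vanishing in degrees $>a$ (resp.\ $<a$). Membership can be tested on the representative without projective summands. These subcategories are closed under summands, and each is the extension closure of the simple graded modules which it contains. A graded module $M$ has the submodules $M_{\ge a}=\bigoplus_{i\ge a}M_i$. We record three facts.
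\begin{itemize}
\item[(i)] $\cT_{\ge1}={}^\perp\cT_{\le0}$, $\ \cT_{\le0}=\cT_{\ge1}^\perp$, and $\md R=\cT_{\ge0}\cap\cT_{\le0}$.
\item[(ii)] $\Sigma\cT_{\le0}\subseteq\cT_{\le0}$ and $\cT_{\le-1}\subseteq\Se\cT_{\le0}$. Each object of $\Se\cT_{\le0}$ is represented by a module $M$ with $M_{\ge1}=0$ and $M_0$ injective over $R$.
\item[(iii)] $\cT_{\ge0}\cap\Se^{-1}\cT_{\le0}$ consists of the objects isomorphic to a module generated in degree $0$.
\end{itemize}
For (i), use the triangle $M_{\ge1}\to M\to M/M_{\ge1}\to\Sigma M_{\ge1}$. Statement (ii) follows from $\Se\cT_{\le0}=\Omega\cT_{\le-1}$ and the shape of the projectives. For (iii), let $M$ have no projective summands. Then $\Omega M$ has no projective summands and contains the socle of the projective cover of $M$. So $\Omega M\in\cT_{\le1}$ if and only if the top of $M$ lies in degrees $\le0$.

\medskip
The following is a form of classical results on stable equivalences, see \cite[Chapter X]{ARS}.

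\spt{2.3.3}\textbf{Lemma}\quad{\it Let $F$ be an equivalence between the repetitive categories of $R$ and $S$, or between the stable module categories of their trivial extensions. Assume that $F$ is a triangle functor, or that $R$ and $S$ have no simple blocks. Then
$$F\Sigma X\simeq\Sigma FX,\qquad F\cone(f)\simeq\cone(Ff),\qquad F\tau X\simeq\tau FX$$
for all objects $X$ and morphisms $f$. In the repetitive case $F$ therefore commutes on objects with $\nu=\Sigma^2\tau$ and $\Se=\Sigma\tau$.}

\Pf The third formula follows from the first two. Indeed, for $X$ indecomposable, $\Sigma\tau X$ is the cone of the minimal right almost split morphism to $X$, and $F$ preserves such morphisms. So we may assume that there are no simple blocks, and prove the first two formulas.

In a triangle $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}\Sigma X$, the morphism $f$ is right minimal if and only if $h$ is radical, if and only if $g$ is left minimal. In this case $g$ is the left minimal weak cokernel of $f$, which is unique up to isomorphism and is preserved by $F$. Hence, for $f$ right minimal, $Ff$ and $Fg$ are consecutive maps of a triangle.

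Let $X$ be indecomposable. There is a nonzero radical morphism $f:X\to Y$ in the stable category. Otherwise the almost split sequence starting at $X$ would have projective middle term. There would then be an indecomposable projective of length two, hence an idempotent $e$ with $eR$ and $Re$ simple, hence a simple block. This $f$ is right minimal because $X$ is indecomposable, and the next map $g$ is right minimal because $f$ is radical. By the previous paragraph, $\cone(Fg)$ is isomorphic to both $\Sigma FX$ and $F\Sigma X$. This gives the first formula.

Finally, any morphism has the form $(f',0):X'\oplus X''\to Y$ with $f'$ right minimal, and its cone is $\cone(f')\oplus\Sigma X''$. The second formula follows.\eop

\section{\large Repetitive tilting classes and cotorsion pairs}

\pt{3.1}{The heart of a repetitive tilting class}

Let $\cV$ be a repetitive tilting class in $\cT=\cT(R)$. Conditions (V1) and (V2) give
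$$\nu\cV\subseteq\Sigma\cV\subseteq\cV.$$

\spt{3.1.1}\textbf{Lemma}\quad{\it $\cV$ is contravariantly finite in $\cT$.}

\Pf Take $a\le b$ as in (V3). Then $\cT_{\le a-1}\subseteq\nu\cV\subseteq\Sigma\cV$. The triangle $M_{\ge a}\to M\to M/M_{\ge a}\to\Sigma M_{\ge a}$ therefore shows that $M\in\cV$ if and only if $M_{\ge a}\in\cV$.

The graded modules supported in $[a,b]$ form the module category of an artin algebra $\Lambda'$. Let $\cX$ consist of the $\Lambda'$-modules which lie in $\cV$. By the previous paragraph, $\cV=\cX*\cT_{\le a-1}$. An indecomposable injective $\Lambda'$-module is either injective over $\Lambda$ or concentrated in degree $a$, so it lies in $\cX$. Thus $\cX$ is coresolving in $\md\Lambda'$, by (V1).

Let $X\in\md\Lambda'$. Represent a left $\cV$-approximation by a homomorphism $X\to M$ with $M_{\ge b+1}=0$, and let $X\to I$ be the injective envelope in $\md^{\Z}\Lambda$. Every homomorphism from $X$ to a module in $\cX$ factors through $X\to M\oplus I$. The image of this map lies in $(M\oplus I)_{\ge a}\in\cX$. Hence $\cX$ is covariantly finite in $\md\Lambda'$, and so it is contravariantly finite there by (b).

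Each graded module has a largest submodule supported in a given set of degrees. It follows that $\cX$ and $\cT_{\le a-1}$ are contravariantly finite in $\cT$. Now apply (d).\eop

\spt{3.1.2} Put
$$\cU={}^\perp(\Sigma\cV),\qquad\cW=(\Sigma\cV)^\perp,\qquad\cH=\cV\cap\cW,$$
so that the core of $\cV$ is $\cU\cap\cV$. By Lemma 3.1.1 and (c), $(\cV,\cW)$ is a t-structure with heart $\cH$. Write $\cV_j=\nu^{-j}\cV$ and $\cW_j=\nu^{-j}\cW$. The $\cV_j$ increase with $j$, and the $\cW_j$ decrease.

\medskip
\noindent\textbf{Proposition}\quad{\it
$(1)$ $\cW=\Se\cU={}^\perp(\nu\cV)$. For $i<j$ we have
$$\Hom(\cV_i,\cW_j)=0=\Hom(\cW_j,\cV_i).$$

$(2)$ $\cT=\bigcup_j\cV_j$, and $\cV_j$ is the extension closure of $\bigcup_{i\le j}\nu^{-i}\cH$.

$(3)$ The core of $\cV$ is $\add T$ for some object $T$. For any such $T$, both $T$ and $\Se T$ lie in $\cH$, and $T$ is a projective generator of $\cH$. Hence $\Hom_\cT(T,-):\cH\to\md\End(T)$ is an equivalence.}

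\Pf (1) For $V\in\cV$, Serre duality gives
$$\Hom(\Sigma V,\Se X)\simeq D\Hom(X,\Sigma V),\qquad\Hom(Y,\nu V)\simeq D\Hom(\Sigma V,Y).$$
This proves the descriptions of $\cW$. Thus $\cW_j={}^\perp\cV_{j-1}$, which gives the second vanishing. The first follows from $\cV_{j-1}\subseteq\Sigma\cV_j$.

(2) By (V3) and (1) we have $\cT_{\le a}\subseteq\cV$ and $\cT_{\ge b}\subseteq\cW$. So each object lies in $\cV_j$ for $j\gg0$ and in $\cW_i$ for $i\ll0$. It is enough to prove, for $i\le j$, that
$$\cW_i\cap\cV_j\subseteq\nu^{-j}\cH*\cdots*\nu^{-i}\cH.$$
This is clear for $i=j$. Let $i<j$ and $X\in\cW_i\cap\cV_j$. By (c) there is a triangle $X'\to X\to X''\to\Sigma X'$ with $X'\in\cW_j$ and $X''\in\cV_{j-1}$. Since $\Sigma^{-1}\cV_{j-1}\subseteq\cV_j$, we get $X'\in\nu^{-j}\cH$. Taking left orthogonals in $\Sigma^{-1}\cV_{j-2}\subseteq\cV_{j-1}$ gives $\Sigma\cW_j\subseteq\cW_{j-1}\subseteq\cW_i$. So $X''\in\cW_i\cap\cV_{j-1}$, and induction applies.

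(3) Let $C$ be in the core. Since $\cU\subseteq{}^\perp(\nu\cV)=\cW$, we have $C\in\cH$. Also $\Se C\in\Se\cV\cap\Se\cU\subseteq\cH$. The object $C$ is projective in $\cH$ because $\Hom(C,\Sigma\cH)=0$. For $A\in\cH$, (c) gives a triangle $V\to T_A\to A\to\Sigma V$ with $T_A\in\cU$ and $V\in\cV$. Then $T_A$ is in the core, and $T_A\to A$ is an epimorphism in $\cH$.

It remains to find $T$. Apply (2) to the finitely many simple $R$-modules. We obtain $A_1,\dots,A_r\in\cH$ such that $\cT$ is the extension closure of the objects $\nu^jA_l$, for $j\in\Z$ and $1\le l\le r$. Put $T=\bigoplus_lT_{A_l}$.

Let $C$ be indecomposable in the core, and let $w:C\to\Se C$ be the connecting morphism of the Auslander--Reiten triangle ending at $C$. Its image $L$ in $\cH$ is nonzero, so $\Hom(\nu^jA_l,L)\ne0$ for some $j$ and $l$. By (1) we have $j=0$. Hence there is a nonzero morphism $T\to L$. It lifts to $f:T\to C$, and $wf\ne0$. Since $w$ kills every non-retraction, $f$ is a retraction and $C\in\add T$.\eop

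\pt{3.2}{Classes given by cotorsion pairs}

For a complete hereditary cotorsion pair $(\cB,\cA)$ in $\md R$, let $\cV(\cA)\subseteq\cT$ consist of the objects isomorphic to a module $M$ such that
\begin{equation}\tag{$\dagger$}
M_{\ge1}=0\quad\text{and}\quad M_0\in\cA.
\end{equation}

\noindent\textbf{Proposition}\quad{\it The map $(\cB,\cA)\mapsto\cV(\cA)$ is a bijection from the complete hereditary cotorsion pairs in $\md R$ to the repetitive tilting classes $\cV$ with
$$\Se\cT_{\le0}\subseteq\cV\subseteq\cT_{\le0}.$$
For $\cV=\cV(\cA)$ we have $\cA=\cV\cap\cT_{\ge0}=\cV\cap\md R$ and $\cB=\cU\cap\cT_{\le0}=\cU\cap\md R$, and the core of $\cV$ is $\cB\cap\cA$.}

\Pf Put $\cV=\cV(\cA)$. Condition $(\dagger)$ is preserved by extensions and summands. If $M$ satisfies it, then its injective envelope $I$ has $I_{\ge1}=0$ and $I_0$ injective, so $I/M$ satisfies it too.

For an arbitrary graded module $X$, put $N=X/X_{\ge1}$. Then $N_0$ is a submodule of $N$. Let $N'$ be the pushout of $N_0\to N$ along a left $\cA$-approximation of $N_0$. The module $N'$ satisfies $(\dagger)$, and every homomorphism from $X$ to a module satisfying $(\dagger)$ factors through $X\to N'$. This proves (V1). By 2.3.2(ii) we have $\cT_{\le-1}\subseteq\Se\cT_{\le0}\subseteq\cV\subseteq\cT_{\le0}$, which gives (V2) and (V3).

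Since $\cT_{\le-1}=\Sigma\Se\cT_{\le0}\subseteq\Sigma\cV$, we have $\cU\subseteq\cT_{\ge0}$. Hence $\cV\cap\cT_{\ge0}$, $\cU\cap\cT_{\le0}$ and $\cU\cap\cV$ all lie in $\md R$. Clearly $\cV\cap\md R=\cA$, and so $\cU\cap\md R\subseteq\cB$. If $B\in\cB$ and $M$ satisfies $(\dagger)$, then $\Hom(B,\Sigma M_0)=0$. Also $\Hom(B,\Sigma(M/M_0))=0$, because $\Sigma(M/M_0)\in\cT_{\le-1}$. Thus $B\in\cU$. This proves the formulas and the injectivity of the map.

Conversely, let $\cV$ be a repetitive tilting class between $\Se\cT_{\le0}$ and $\cT_{\le0}$, and put $\cA=\cV\cap\md R$. It contains $DR=\Se R$, and it is coresolving by (V1). If $M_{\ge1}=0$, then $M/M_0\in\cT_{\le-1}\subseteq\Sigma\cV$. So $M\in\cV$ if and only if $M_0\in\cA$, that is, $\cV=\cV(\cA)$. If $X\in\md R$ and $X\to M$ is a left $\cV$-approximation with $M_{\ge1}=0$, then $X\to M_0$ is a left $\cA$-approximation. We conclude by (a).\eop

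\smallskip
In particular, the choice $\cA=\md R$ shows that $\cT_{\le0}$ is a repetitive tilting class with core $\add R$. For this class $\cW=\cT_{\ge0}$ and $\cH=\md R$.

\section{\large The proof of the main results}

In 4.1--4.4 we fix a repetitive tilting class $\cV$ with core $\add T$, put $S=\End_\cT(T)$, and keep the notation of 3.1.2. We also fix a quotient group $G$ of $\Z$, and consider the category $\md^G\Lambda$ of $G$-graded modules. The case $G=\Z$ gives the repetitive algebra, and the case $G=0$ gives the trivial extension.

The plan is as follows. Inside the stable category of filtered $\Lambda$-modules, the heart $\cH$ generates an abelian category $\cE$. We find the projectives of $\cE$ and show that $\cE\simeq\md^G(S\ltimes DS)$. Forgetting the filtration then induces the required equivalence of stable categories.

\pt{4.1}{Filtered modules}

\spt{4.1.1} A \emph{filtered module} is a module $X\in\md^G\Lambda$ with an increasing chain $(F_pX)_{p\in\Z}$ of $G$-graded $R$-submodules such that
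$$F_pX=0\ \ (p\ll0),\qquad F_pX=X\ \ (p\gg0),\qquad(F_pX)\cdot DR\subseteq F_{p+1}X.$$
Let $\cF$ be the category of filtered modules and filtration preserving morphisms of $\md^G\Lambda$. A \emph{conflation} is a sequence which is short exact on each $F_p$. This makes $\cF$ an exact category. Indeed, $X\mapsto\bigoplus_pF_pX$ identifies $\cF$ with the extension closed category of finitely generated $(\Z\times G)$-graded $\Lambda[t]$-modules on which $t$ is injective, where $t$ acts by the inclusions $F_pX\subseteq F_{p+1}X$.

For $g\in G$, define $X(g)$ by $X(g)_d=X_{d-g}$, with the same filtration. There are exact functors
$$\md^{\Z}\Lambda\xrightarrow{\ s\ }\cF\xrightarrow{\ u\ }\md^G\Lambda.$$
Here $sM$ is $M$ with the induced $G$-grading and $F_p(sM)=\bigoplus_{i\le p}M_i$, and $u$ forgets the filtration. We write $sM(g)$ for $(sM)(g)$.

\spt{4.1.2}\textbf{Lemma}\quad{\it $\cF$ is a Frobenius category, and $s$ and $u$ induce triangle functors $\cT\to\underline\cF\to\smd^G\Lambda$. For $M,N\in\cT$ and $g\in G$ there are natural identifications
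\begin{align*}
\Hom_{\underline\cF}(sM,sN(g))&=\bigoplus_{j\equiv g,\ j\ge0}\Hom_\cT(M,\nu^{-j}N),\\
\Hom_{\smd^G\Lambda}(usM,usN(g))&=\bigoplus_{j\equiv g}\Hom_\cT(M,\nu^{-j}N),
\end{align*}
under which $u$ is the inclusion. Here $j\equiv g$ means that $j\in\Z$ has image $g$ in $G$.}

\Pf We have $\Hom_\cF(s(\nu^{-p}\Lambda)(g),X)=(F_pX)_{p+g}$. So the objects $sQ(g)$, with $Q$ graded projective, are projective in $\cF$, and each filtered module admits a deflation from a finite sum of them.

Filter $DX$ by letting $F_pDX$ be the annihilator of $F_{-p-1}X$. This gives an exact duality between filtered right modules and filtered left modules, which commutes with $s$. The dual of a graded projective module is graded projective. Hence the objects $sQ(g)$ are also injective, and each filtered module admits an inflation into a finite sum of them. Thus $\cF$ is Frobenius. The exact functors $s$ and $u$ preserve projectives, so they induce triangle functors.

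Write a $\Lambda$-linear map $f:M\to N$ as the sum of its homogeneous components $f_j:M\to\nu^{-j}N$. It is a morphism $usM\to usN(g)$ if and only if $f_j=0$ for $j\not\equiv g$. It preserves the filtrations if and only if $f_j=0$ for $j<0$. This gives the formulas before passing to stable categories. Let $Q\to N$ be a projective cover in $\md^{\Z}\Lambda$. In either category, $f$ factors through a projective if and only if it lifts along the morphism induced by $Q\to N$. This holds if and only if each $f_j$ lifts.\eop

\pt{4.2}{The abelian category $\cE$}

Let $\cC=\{sA(g)\mid A\in\cH,\ g\in G\}$, and let $\cE$ be its extension closure in $\underline\cF$.

\medskip
\noindent\textbf{Lemma}\quad{\it
$(1)$ $\cE$ is the heart of a t-structure on a triangulated subcategory of $\underline\cF$.

$(2)$ For $X,Y\in\cE$, the map $u:\Hom(X,\Sigma^mY)\to\Hom(uX,\Sigma^muY)$ is surjective for $m=0$ and bijective for $m\ge1$.}

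\Pf Let $A,B\in\cH$.

(1) For $m\le0$ and $j\ge1$ we have $\nu^{-j}\Sigma^mB\in\cW_j$. Hence $\Hom(A,\nu^{-j}\Sigma^mB)=0$ by Proposition 3.1.2(1). By Lemma 4.1.2, for $m\le0$ the group $\Hom(sA,\Sigma^msB(g))$ is therefore $\Hom(A,B)$ if $m=0$ and $g=0$, and is zero otherwise. So a morphism between objects of $\cC$ is either zero or of the form $s(f)(g)$ with $f$ a morphism of $\cH$. In both cases its cone lies in $\Sigma\cC*\cC$, since $\cone(f)\in\Sigma\cH*\cH$. Apply Lemma 2.2.2.

(2) For $m\ge0$ and $j<0$ we have $\nu^{-j}\Sigma^mB\in\cV_j$. Hence $\Hom(A,\nu^{-j}\Sigma^mB)=0$, again by Proposition 3.1.2(1). By Lemma 4.1.2 the map is bijective for all $m\ge0$ when $X,Y\in\cC$. By the five lemma, the property stated in (2) is preserved by extensions in either variable.\eop

\pt{4.3}{The projective objects of $\cE$}

Choose an exact sequence $0\to K\to Q\xrightarrow{\pi}T\to0$ in $\md^{\Z}\Lambda$ with $Q$ projective, so that $\nu K=\Se T$. Let $P$ be the $G$-graded module $Q$ with the filtration
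$$F_pP=\bigoplus_{i\le p}Q_i\ +\bigoplus_{i\le p+1}K_i.$$
The filtration induced on $K$ is that of $s(\nu K)(1)$, and the filtration induced on $T$ is that of $sT$. So there is a morphism of conflations
$$\begin{array}{ccccc}
sK&\longrightarrow&sQ&\longrightarrow&sT\\
\ \ \big\downarrow{\scriptstyle\iota}&&\big\downarrow&&\big\Vert\\
s(\Se T)(1)&\stackrel{\kappa}{\longrightarrow}&P&\stackrel{q}{\longrightarrow}&sT
\end{array}$$
whose vertical maps are the identity on underlying modules. Since $T,\Se T\in\cH$, we have $P\in\cE$, and the lower row is a short exact sequence in $\cE$. Note that $uP$ is projective.

\spt{4.3.1}\textbf{Lemma}\quad{\it For $N\in\cT$, the map $\varphi\mapsto s(\varphi)q$ is an isomorphism $\Hom_\cT(T,N)\to\Hom_{\underline\cF}(P,sN)$, and $\Hom_{\underline\cF}(P,sN(g))=0$ for $g\ne0$. The objects $P(g)$ are projective in $\cE$, and each object of $\cE$ is a quotient of a finite sum of them.}

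\Pf Under the identifications of Lemma 4.1.2, the map $\Hom(\iota,sN(g))$ is the inclusion
$$\bigoplus_{j\equiv g,\ j\ge1}\Hom_\cT(K,\nu^{-j}N)\ \subseteq\bigoplus_{j\equiv g,\ j\ge0}\Hom_\cT(K,\nu^{-j}N).$$
Its cokernel is $\Hom_\cT(K,N)$ if $g=0$, and is zero otherwise. The connecting morphism of the lower row of the diagram is the composite of the isomorphism $sT\simeq\Sigma sK$ with $\Sigma\iota$. Apply $\Hom(-,sN(g))$ to the lower triangle. The injectivity above shows that $\Hom(q,sN(g))$ is surjective. The same computation for $\Sigma^{-1}N$ shows that its kernel is the sum of the terms $\Hom_\cT(T,\nu^{-j}N)$ with $j\equiv g$ and $j\ge1$. This proves the first assertion.

Since $\Hom_\cT(T,\Sigma\cH)=0$, we get $\Hom(P,\Sigma\cC)=0$, and hence $\Hom(P,\Sigma\cE)=0$. So each $P(g)$ is projective in $\cE$. For $A\in\cH$ there is an exact sequence $0\to A'\to T^n\to A\to0$ in $\cH$. The functor $s$ takes it to an exact sequence in $\cE$, so $sA$ is a quotient of $P^n$. The horseshoe argument extends the last assertion from $\cC$ to $\cE$.\eop

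\spt{4.3.2}\textbf{Proposition}\quad{\it There is an equivalence $\cE\simeq\md^G(S\ltimes DS)$ which sends $sA(g)$ to the $S$-module $\Hom_\cT(T,A)$ placed in degree $g$, naturally in $A\in\cH$.}

\Pf Consider the $G$-graded artin algebra $\Gamma=\bigoplus_g\Hom_{\underline\cF}(P(g),P)$, with product $\gamma\cdot\gamma'=\gamma\circ\gamma'(g)$ for $\gamma$ of degree $g$. By Lemma 4.3.1, the functor $Y\mapsto\bigoplus_g\Hom(P(g),Y)$ is an equivalence $\cE\to\md^G\Gamma$. We compute $\Gamma$ in two steps.

\smallskip
\emph{Step 1: a ring homomorphism $S\to\Gamma_0$.} An endomorphism $f$ of the graded module $T$ lifts to an endomorphism $\tilde f$ of $Q$. The lift preserves $K$, so it is an endomorphism of $P$. We claim that $\tilde f=0$ in $\underline\cF$ whenever $f=0$ in $\cT$.

In this case $f=\pi v$ for some $v:T\to Q$. The endomorphism $v\pi$ of $P$ factors as $P\to sT\to sQ\to P$. The difference $\tilde f-v\pi$ maps $Q$ into $K$, so it factors as
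$$P\longrightarrow s(\nu Q)(1)\longrightarrow s(\nu K)(1)\stackrel{\kappa}{\longrightarrow}P,$$
where the first map is the identity on underlying modules. Both $sQ$ and $s(\nu Q)(1)$ are projective, which proves the claim. Thus $f\mapsto\tilde f$ is a well defined ring homomorphism $S\to\Gamma_0$. By construction,
$$q\tilde f=s(f)q,\qquad\tilde f\kappa=\kappa\circ s(\Se f)(1).$$

\emph{Step 2: $\Gamma\simeq S\ltimes DS$.} Apply the exact functor $\bigoplus_g\Hom(P(g),-)$ to the sequence $s(\Se T)(1)\to P\to sT$. By Lemma 4.3.1 we obtain an exact sequence
$$0\to\Hom_\cT(T,\Se T)\stackrel{\theta}{\longrightarrow}\Gamma\longrightarrow S\to0,\qquad\theta(\varphi)=\kappa\circ(s(\varphi)q)(1)\in\Gamma_1.$$
It is split by the homomorphism of Step 1. Since $q\kappa=0$, the image of $\theta$ has square zero. The formulas of Step 1 give
$$\tilde f\cdot\theta(\varphi)\cdot\tilde h=\theta(\Se f\circ\varphi\circ h)\qquad(f,h\in S).$$
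By the naturality of Serre duality, $\Hom_\cT(T,\Se T)$ with this bimodule structure is isomorphic to $DS$. So $\Gamma\simeq S\ltimes DS$ as $G$-graded algebras.

The image of $sA(g)$ is given by Lemma 4.3.1. The action of $S$ on it is the usual one because $q\tilde f=s(f)q$, and $DS$ acts as zero because $q\kappa=0$.\eop

\pt{4.4}{The stable equivalence}

\noindent\textbf{Proposition}\quad{\it The functor $u$ induces a triangle equivalence
$$\Phi:\smd^G(S\ltimes DS)\longrightarrow\smd^G(R\ltimes DR).$$
For $G=\Z$, its quasi-inverse $F:\cT(R)\to\cT(S)$ satisfies $F|_\cH\simeq\Hom_\cT(T,-)$ and $F\cV=\cT_{\le0}(S)$. In particular $FT\simeq S$.}

\Pf Identify $\cE$ with the Frobenius category $\md^G(S\ltimes DS)$ by Proposition 4.3.2. Since $\cE$ is a heart and $u$ is a triangle functor, $u:\cE\to\smd^G\Lambda$ takes short exact sequences to triangles with natural connecting morphisms. It kills every $P(g)$. By (e) it induces a triangle functor $\Phi$ on the stable category $\underline\cE$.

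Let $X,Z\in\cE$. Choose an exact sequence $0\to Y\to P'\to Z\to0$ in $\cE$ with $P'$ projective, and let $\partial:Z\to\Sigma Y$ be its connecting morphism in $\underline\cF$. Since $P'$ is also injective, composition with $\partial$ gives an isomorphism
$$\Hom_{\underline\cE}(X,Z)\simeq\Ext^1_\cE(X,Y)=\Hom_{\underline\cF}(X,\Sigma Y).$$
By Lemma 4.2(2), $u$ maps the last group bijectively onto $\Hom(uX,\Sigma uY)$. Moreover $u\partial$ is an isomorphism, because $uP'=0$ in the stable category. Hence $\Phi$ is fully faithful.

The essential image of $\Phi$ is therefore closed under extensions. It contains $us(\nu^{-j}A)=u(sA(j))$ for all $A\in\cH$ and $j\in\Z$. By Proposition 3.1.2(2) it contains $usM$ for every $M\in\cT$. In particular it contains all simple objects of $\md^G\Lambda$, so $\Phi$ is dense.

For $G=\Z$, the functor $\Phi$ sends $\Hom_\cT(T,A)$, placed in degree $j$, to $\nu^{-j}A$, naturally in $A\in\cH$. This describes $F|_\cH$. It also shows that $\Phi\cT_{\le0}(S)$ is the extension closure of $\bigcup_{j\le0}\nu^{-j}\cH$, which is $\cV$.\eop

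\pt{4.5}{The proof of the Main Theorem}

Assume (2). Proposition 4.4 with $G=\Z$ gives (1), with the stated properties of $F$. With $G=0$ it gives the assertion on trivial extensions. Clearly (1) implies (3).

Now assume (1), or assume (3) and that there are no simple blocks. Let $F:\cT(R)\to\cT(S)$ be the equivalence and let $F'$ be a quasi-inverse. Lemma 2.3.3 applies to both. Put $\cV=F'\cT_{\le0}(S)$ and $T=F'S$. By 3.2, $\cT_{\le0}(S)$ is a repetitive tilting class with core $\add S$. Hence $\cV$ satisfies (V1) and (V2), its core is $\add T$, and $\End(T)\simeq S$.

It remains to check (V3). Choose $b\ge0$ such that $F'L\in\cT_{\le b}(R)$ for all simple $S$-modules $L$. The class $\cT_{\le0}(S)$ is the extension closure of the objects $\nu^jL$ with $j\ge0$, so $\cV\subseteq\cT_{\le b}(R)$. In the same way $F\cT_{\le0}(R)\subseteq\cT_{\le c}(S)$ for some $c\ge0$. Applying $\nu^c$ gives $\cT_{\le-c}(R)\subseteq\cV$.\eop

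\pt{4.6}{The proof of the Theorem on good modules}

By Propositions 3.2 and 3.1.2(3), every complete hereditary cotorsion pair satisfies $\cB\cap\cA=\add T$ for some module $T$. The implication $(1)\Rightarrow(2)$ was recalled in 2.1.

\smallskip
$(2)\Rightarrow(3)$\quad Put $\cV=\cV(\cA)$, and take $F$ from Proposition 4.4. Then $F\cV=\cT_{\le0}(S)$, and so $F\cW=\cT_{\ge0}(S)$. From $\Se\cT_{\le0}\subseteq\cV\subseteq\cT_{\le0}$ we get $\cT_{\le0}\subseteq\Se^{-1}\cV$ and $\cT_{\ge0}\subseteq\cW$. So $\md R\subseteq\cW\cap\Se^{-1}\cV$. By 2.3.2(iii), $F$ sends each $R$-module to a module generated in degree $0$. Moreover $\cA\subseteq\cH$, so $F|_\cA\simeq\Hom_R(T,-)$.

\smallskip
$(3)\Rightarrow(2)$\quad By 4.5, the preimage $\cV$ of $\cT_{\le0}(S)$ is a repetitive tilting class with core $\add T$. By 2.3.2(iii), the simple $R$-modules lie in $\cW\cap\Se^{-1}\cV$. The class $\Se^{-1}\cV$ is closed under extensions and $\nu$, so it contains $\cT_{\le0}$. The class $\cW$ is closed under extensions and $\nu^{-1}$, so it contains $\cT_{\ge0}$. Hence $\cV\subseteq\cW_1^\perp\subseteq\cT_{\ge1}^\perp=\cT_{\le0}$. Now apply Proposition 3.2.

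\smallskip
$(2)\Rightarrow(1)$\quad We have $\Ext^i_R(\cB,T)=0$ for $i>0$. For $X\in\cB$, completeness gives an exact sequence $0\to X\to A\to B\to0$ with $B\in\cB$ and $A\in\cB\cap\cA=\add T$. Starting from $R\in\cB$ and iterating, we see that $T$ is Wakamatsu-tilting.

Take $\cV$ and $F$ as in $(2)\Rightarrow(3)$, and put $\cV'=F(\Se\cT_{\le0})$. This class satisfies (V1) and (V2). From $\Se\cV\subseteq\Se\cT_{\le0}\subseteq\cV$ we get
$$\Se\cT_{\le0}(S)\subseteq\cV'\subseteq\cT_{\le0}(S),$$
which also gives (V3). By Proposition 3.2, $\cV'$ corresponds to a complete hereditary cotorsion pair $(\cG,\cK)$ in $\md S=F\cH$. The formulas in that proposition, applied over $S$ and then over $R$, give
\begin{align*}
\cG&=F(\cH\cap{}^\perp\cT_{\le-1})=F(\cV\cap\cT_{\ge0})=F\cA,\\
\cK&=F(\cH\cap\Se\cT_{\le0})=F(\cW\cap\Se\cT_{\le0})=F\Se(\cU\cap\cT_{\le0})=F\Se\cB.
\end{align*}
For $B\in\cB$ we have $\Se B\in\cH$, and hence natural isomorphisms
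$$F\Se B\simeq\Hom_\cT(T,\Se B)\simeq D\Hom_R(B,T)\simeq B\otimes_RDT.$$
So $\Hom_R(T,-):\cA\to\cG$ and $-\otimes_RDT:\cB\to\cK$ are equivalences.

It remains to see that the adjoint functors are their quasi-inverses. For $A\in\cA$, apply $\Hom_R(-,DR)$ to the counit $\Hom_R(T,A)\otimes_ST\to A$. By adjunction we obtain the map induced by $\Hom_R(T,-)$ on $\Hom_R(A,DR)$. It is bijective because $DR\in\cA$, so the counit is invertible. Likewise, for $B\in\cB$, the unit $B\to\Hom_S(DT,B\otimes_RDT)$ is the map induced by $-\otimes_RDT$ on $\Hom_R(R,B)$. It is bijective because $R\in\cB$. Hence $T$ is good.\eop

\section{\large Examples}

In this section $k$ is an arbitrary field and $\otimes=\otimes_k$.

\pt{5.1}{Triangular matrix algebras}

Let $A$ be a finite dimensional $k$-algebra, and put
$$R'=\begin{pmatrix}A&A\\0&A\end{pmatrix},\qquad S'=\begin{pmatrix}A&DA\\0&A\end{pmatrix}.$$
An $R'$-module is a homomorphism $Y=(Y_1\to Y_2)$ of $A$-modules. For $X\in\md A$, put $\ell X=(X\xrightarrow{1}X)$ and $rX=(0\to X)$. These exact functors are left adjoint to the exact functors $Y\mapsto Y_1$ and $Y\mapsto Y_2$. So, for all $i\ge0$,
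$$\Ext^i_{R'}(\ell X,Y)=\Ext^i_A(X,Y_1),\qquad\Ext^i_{R'}(rX,Y)=\Ext^i_A(X,Y_2).$$
In particular, the module $T'=\ell(DA)\oplus rA$ has endomorphism algebra $S'$.

Let $\cA$ consist of the $Y$ with $Y_1$ injective. It is coresolving. It is also covariantly finite, as one sees by taking the pushout along an injective envelope of $Y_1$. Let $(\cB,\cA)$ be the resulting cotorsion pair. The formulas above give $T'\in\cB\cap\cA$. For $Y\in\cA$, a projective cover $Q\to Y_2$ gives an epimorphism $\ell Y_1\oplus rQ\to Y$. Its kernel has first component zero, so it lies in $\cA$, and the epimorphism splits if $Y\in\cB$. Thus $\cB\cap\cA=\add T'$.

By the Theorem, $T'$ is a good Wakamatsu-tilting module, and $R'$ and $S'$ are repetitive equivalent.

\pt{5.2}{The proof of the Proposition in the introduction}

Take the quiver with vertices $1,2$, one loop at each vertex, and one arrow between them. Let $A$ be its path algebra modulo all paths of length two. We number the vertices so that
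$$a:=(\dim e_iAe_j)_{i,j}=\begin{pmatrix}2&1\\0&2\end{pmatrix}.$$
With the notation of 5.1, put
$$R=A\otimes R',\qquad T=A\otimes T',\qquad S=A\otimes S'.$$
For $X,Y\in\md R'$ and $i\ge0$ we have $\Ext^i_R(A\otimes X,A\otimes Y)\simeq A\otimes\Ext^i_{R'}(X,Y)$ naturally. Hence $\End(T_R)\simeq S$ and $\Ext^i_R(T,T)=0$ for $i>0$. Tensoring the $\add T'$-coresolution of $R'$ with $A$ gives a $\Hom_R(-,T)$-exact $\add T$-coresolution of $R$. So $T$ is Wakamatsu-tilting.

The algebras $R$ and $S$ have dimension $75$. Each has eight simple modules, all of dimension one. Their Cartan matrices are
$$C_R=\begin{pmatrix}a\otimes a&a\otimes a\\0&a\otimes a\end{pmatrix},\qquad
C_S=\begin{pmatrix}a\otimes a&a\otimes a^{t}\\0&a\otimes a\end{pmatrix},$$
with rows and columns indexed by $11,12,21,22,11',12',21',22'$. All diagonal entries equal $4$, so there are no simple blocks.

The Cartan matrix of $R\ltimes DR$ is $C_R+C_R^t$. Its cokernel is the Grothendieck group of the triangulated category $\smd(R\ltimes DR)$, since that group is the quotient of the Grothendieck group of $\md(R\ltimes DR)$ by the classes of projectives (see \cite{TW}). The same holds for $S$.

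Modulo $2$, the only nonzero entry of $a\otimes a$ is in position $(11,22)$, and the only nonzero entry of $a\otimes a^t$ is in position $(12,21)$. Hence, over $\mathbb F_2$, the matrices $C_R+C_R^t$ and $C_S+C_S^t$ are the adjacency matrices of the graphs on eight vertices with the following edges:
\begin{align*}
R:&\quad\{11,22\},\quad\{11',22'\},\quad\{11,22'\};\\
S:&\quad\{11,22\},\quad\{11',22'\},\quad\{12,21'\}.
\end{align*}
In the first graph the edges form a path on four vertices, so the rank is $4$. In the second they are disjoint, so the rank is $6$. Therefore
\begin{align*}
\dim_{\mathbb F_2}K_0\bigl(\smd(R\ltimes DR)\bigr)\otimes_\Z\mathbb F_2&=4,\\
\dim_{\mathbb F_2}K_0\bigl(\smd(S\ltimes DS)\bigr)\otimes_\Z\mathbb F_2&=2.
\end{align*}
By Lemma 2.3.3, any equivalence between these two stable categories would preserve cones, and so would induce an isomorphism of Grothendieck groups. Thus $R\ltimes DR$ and $S\ltimes DS$ are not stably equivalent. By the Main Theorem, $\cT(R)$ and $\cT(S)$ are not equivalent as categories.\eop

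\smallskip
Comparing 5.1 and 5.2, we also see that tensoring with an algebra preserves neither repetitive equivalence nor goodness of Wakamatsu-tilting modules.

{\small
\begin{thebibliography}{99}

\bibitem{AR} M. Auslander and I. Reiten, Applications of contravariantly finite subcategories, Adv. Math. 86 (1991), 111--152.

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, Representation Theory of Artin Algebras, Cambridge Stud. Adv. Math. 36, 1995.

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

\bibitem{BB} S. Brenner and M. C. R. Butler, Generalizations of the Bernstein--Gelfand--Ponomarev reflection functors, Lecture Notes in Math. 832 (1980), 103--169.

\bibitem{Ch} X.-W. Chen, Extensions of covariantly finite subcategories, Arch. Math. 93 (2009), 29--35.

\bibitem{CW} X.-W. Chen and J. Wei, Wakamatsu's equivalence revisited, arXiv:1610.09649.

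\bibitem{Ha} D. Happel, Triangulated Categories in the Representation Theory of Finite Dimensional Algebras, London Math. Soc. Lecture Note Ser. 119, 1988.

\bibitem{IY} O. Iyama and Y. Yoshino, Mutation in triangulated categories and rigid Cohen--Macaulay modules, Invent. Math. 172 (2008), 117--168.

\bibitem{KY} S. Koenig and D. Yang, Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras, Doc. Math. 19 (2014), 403--438.

\bibitem{KS} H. Krause and \O. Solberg, Applications of cotorsion pairs, J. London Math. Soc. (2) 68 (2003), 631--650.

\bibitem{MT} Y. Mifune and G. Tanigawa, Contravariantly finite resolving subcategories over commutative local rings are trivial ones, arXiv:2608.25626.

\bibitem{R1} J. Rickard, Morita theory for derived categories, J. London Math. Soc. (2) 39 (1989), 436--456.

\bibitem{R2} J. Rickard, Derived categories and stable equivalence, J. Pure Appl. Algebra 61 (1989), 303--317.

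\bibitem{RR} J. Rickard and R. Rouquier, Stable categories and reconstruction, arXiv:1008.1976.

\bibitem{TW} H. Tachikawa and T. Wakamatsu, Cartan matrices and Grothendieck groups of stable categories, J. Algebra 144 (1991), 390--398.

\bibitem{W1} T. Wakamatsu, On modules with trivial self-extensions, J. Algebra 114 (1988), 106--114.

\bibitem{W2} T. Wakamatsu, Stable equivalence for self-injective algebras and a generalization of tilting modules, J. Algebra 134 (1990), 298--325.

\bibitem{We1} J. Wei, Wakamatsu-silting complexes, arXiv:1307.0203.

\bibitem{We2} J. Wei, Repetitive equivalences and good Wakamatsu-tilting modules, arXiv:1601.01390.

\end{thebibliography}}

\end{document}
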